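# Sharp error, step size and rate for distributed stochastic gradient tracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the stochastic gradient tracking method of Pu and Nedić under their assumptions. We bound its steady-state error by an explicit function of the step size and the spectrum of the mixing matrix. The admissible step sizes do not depend on the spectral gap at $1$. A lower bound matches this function up to an absolute constant on every vertex-transitive network, and on every network once the condition number is at least the number of agents. We also determine, up to absolute constants, the largest stable step size and the worst-case linear rate on every network.

## 1. Setting and previous results

There are $n\ge2$ agents. Agent $i$ has a $\mu$-strongly convex, $L$-smooth function $f_i:\mathbb R^d\to\mathbb R$. Let $x^*$ minimize $\sum_i f_i$, and let $\kappa=L/\mu$. Local variables are the rows of $n\times d$ matrices, $\|\cdot\|$ is the Frobenius norm, and $F(x)=\sum_i f_i(x_i)$. The method of [1] is

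$$x_{k+1}=W(x_k-\alpha y_k),\qquad y_{k+1}=Wy_k+G_{k+1}-G_k,\qquad y_0=G_0, \tag{1}$$

with an arbitrary fixed $x_0$.

Let $\mathcal F_k$ be generated by the samples drawn before step $k$. Given $\mathcal F_k$, the rows of $G_k-\nabla F(x_k)$ are independent and centered, with second moments at most $\sigma^2$.

As in [1], $W$ is symmetric and doubly stochastic, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n>-1$. Its gap at $1$, its gap at $-1$ and its absolute gap are

$$p=1-\max\{\lambda_2,0\},\qquad \nu=1+\min\{\lambda_n,0\},\qquad \Delta=\min\{p,\nu\}.$$

In particular, $\nu=1$ when $W\succeq0$. We study the sum of the optimization and consensus errors,

$$\mathcal E_k=\tfrac1n\mathbb E\|x_k-\mathbf 1x^*\|^2=\mathbb E|\bar x_k-x^*|^2+\tfrac1n\mathbb E\|x_k-\mathbf 1\bar x_k\|^2 .$$

The constants $c$ and $C$, and those implicit in $O(\cdot)$ and $\asymp$, are absolute unless stated otherwise.

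**The original theorem.** Suppose $1-\Delta$ and $\|W-I\|$ are bounded away from zero. Theorem 1 of [1] then requires $\alpha L=O(\min\{\Delta^2,\Delta\kappa^{-2/3}\})$. It gives linear convergence to an error $O\big(\alpha\sigma^2/(\mu n)+\alpha^2\kappa^2\sigma^2/\Delta^3\big)$.

**Later bounds on the error.** Koloskova, Lin and Stich [2] reduced the network factor $\Delta^{-3}$ to $\Delta^{-1}\nu^{-2}$, up to logarithms. Alghunaim and Yuan [3] removed the logarithms for a close variant of (1) with $W\succeq0$.

The strongest result we know is due to Alghunaim, Cai and Sayed [4]. They replace the network factor by the average noise accumulated by the eigenmodes. In our notation, the resulting small-step benchmark is

$$\frac{\alpha\sigma^2}{\mu}\Big(\frac1n+\alpha L\,S\Big),\qquad S=\frac1n\sum_{j\ge2}\frac{2\lambda_j^2}{(1-\lambda_j)(1+\lambda_j)^3}. \tag{2}$$

They also prove a finite-horizon lower bound, on a particular family of networks, that matches the worst-case factor $p^{-1}+\nu^{-3}$. We do not claim (2) as new. For decentralized SGD without tracking, full-spectrum bounds appear in [7, 8].

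**Later bounds on the rate.**

- The linear-convergence term in [2] is $\tilde O\big(\kappa(\Delta\nu)^{-1}\log\frac1\varepsilon\big)$ iterations. That paper removes the factor $1/\nu$ for the consensus problem and asks whether it is needed in general.
- With exact gradients and $W\succeq0$, the bound $O\big((\kappa+p^{-2})\log\frac1\varepsilon\big)$ is known for adapt-then-combine tracking [5].
- Tian, Chai and Xu [6] found the exact optimal noiseless rates of two other tracking methods, DIGing and AugDGM, in the worst case over networks with a given $\Delta$. Both of their formulas give $\Theta(\kappa\Delta^{-2}\log\frac1\varepsilon)$ iterations as $\Delta\to0$.

## 2. New results

Write $a=\alpha L$ and $b=\alpha\mu$, and define

$$\ell(\lambda)=\frac{8a\lambda^2}{(a+1-\lambda)(1+\lambda)^3},\qquad \Lambda=\frac1n\sum_{j=1}^n\ell(\lambda_j),\qquad r_*=\min\Big\{\frac b4,\frac{p^2}{80a}\Big\}.$$

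Since $\ell(1)=1$, we have

$$\tfrac1n\le\Lambda\le\tfrac1n+4aS. \tag{3}$$

The quantity $1/\Lambda$ plays the role of the "effective number of neighbors" of [7].

We measure the initial error by

$$R^2=\tfrac1n\big(\|x_0-\mathbf 1x^*\|^2+\alpha^2p^{-2}\|\nabla F(\mathbf 1x^*)\|^2\big).$$

For $0\le r<1$, define weighted time averages by

$$\Sigma_T=\sum_{k=0}^T(1-r)^{-k},\qquad \operatorname{Av}_{T,r}z_k=\frac1{\Sigma_T}\sum_{k=0}^T(1-r)^{-k}z_k .$$

Note that $\Sigma_T\ge\max\{T+1,(1-r)^{-T}\}$. We write $\operatorname{Av}_T$ for the ordinary average, where $r=0$.

### The steady-state error

**Theorem 1 (upper bound).** Let $\alpha L\le\nu^2/32$. For all $T\ge0$ and $0\le r\le r_*$,

$$\operatorname{Av}_{T,r}\mathcal E_k\le\frac{26R^2}{\nu b\,\Sigma_T}+5\,\frac{\alpha\sigma^2}{\mu}\Lambda. \tag{4}$$

The last iterate satisfies

$$\mathcal E_T\le\frac{87R^2}{\nu^2}(1-r_*)^T+\frac{25\alpha^2\sigma^2\Lambda}{2r_*}. \tag{5}$$

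If also $\alpha\le p/\sqrt{20\mu L}$, then $r_*=\alpha\mu/4$ and the last term of (5) equals $50\alpha\sigma^2\Lambda/\mu$.

For the lower bound, let $\chi=\max_i[\ell(W)]_{ii}/\Lambda$. Always $1\le\chi\le n$. If $W$ is vertex-transitive, meaning invariant under a transitive group of permutations, then $\chi=1$.

**Theorem 2 (lower bound on each network).** Fix any $W$, $\sigma>0$, $L\ge2\mu$ and $\alpha\le\nu^2/(32L)$. There is an admissible problem in $\mathbb R^2$, with identical $f_i$, additive Gaussian noise and $x_0=\mathbf 1x^*$, for which

$$\liminf_{T\to\infty}\big|\operatorname{Av}_T\mathbb E\bar x_k-x^*\big|^2\ge c\,\min\Big\{1,\frac\kappa\chi\Big\}\frac{\alpha\sigma^2}{\mu}\Lambda .$$

This error is a bias, so averaging over agents and over time does not remove it.

Theorems 1 and 2, with Jensen's inequality, show that for $\kappa\ge\max\{2,\chi\}$ and $\alpha L\le\nu^2/32$,

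$$\boxed{\ \sup_{\text{problems}}\ \limsup_{T\to\infty}\ \operatorname{Av}_T\mathcal E_k\ \asymp\ \frac{\alpha\sigma^2}{\mu}\,\Lambda\ } \tag{6}$$

When also $\alpha\le p/\sqrt{20\mu L}$, the same formula holds for $\sup\limsup_k\mathcal E_k$.

**Example.** Let $W$ be the lazy simple random walk on the torus $\mathbb Z_s^q$, so $n=s^q$ and $\nu=\chi=1$. Its eigenvalues satisfy $1-\lambda_j\asymp|j|^2/s^2$ for integer vectors $j\in(-s/2,s/2]^q$. Summing over $j$ gives, for all $\alpha L\le1/32$ and with constants depending only on $q$,

$$\Lambda\asymp\frac1n+\begin{cases}\sqrt{\alpha L},&q=1,\\ \alpha L\log\frac1{\alpha L},&q=2,\\ \alpha L,&q\ge3.\end{cases}$$

Thus, at a fixed step size, the error bound decreases with $n$ to a level independent of $n$.

On the ring $S\asymp n$, so the benchmark (2) instead grows with $n$. For $\alpha L\ge n^{-2}$ it exceeds (6) by a factor of order $n\sqrt{\alpha L}$. By (3), formula (6) is never worse than (2) by more than a constant factor.

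**Iteration complexity.** Take the largest $\alpha\le\min\{\nu^2/(32L),\,p/\sqrt{20\mu L}\}$ with $\alpha\sigma^2\Lambda/\mu\le\varepsilon/100$. By (3) and (5), $\mathcal E_T\le\varepsilon$ after

$$O\left(\Big(\frac{\sigma^2}{\mu^2n\varepsilon}+\frac\sigma\mu\sqrt{\frac{\kappa S}{\varepsilon}}+\frac\kappa{\nu^2}+\frac{\sqrt\kappa}{p}\Big)\log\Big(2+\frac{R^2}{\nu^2\varepsilon}\Big)\right)$$

iterations.

### Stability and linear rate

Let $\varrho(\alpha)$ be the supremum of $\limsup_k\mathcal E_k^{1/k}$ over noiseless problems and starting points, with $W,\mu,L$ fixed.

**Theorem 3.** There is an absolute constant $c_0>0$ such that the following hold for every $W$.

**(a)** If $\alpha L\le c_0\nu$, then for all $T\ge0$ and $0\le r\le r_*$,

$$\operatorname{Av}_{T,r}\mathcal E_k\le C\Big(\frac{R^2}{\Delta^4b\,\Sigma_T}+\frac{\alpha\sigma^2}{\mu\nu}\Big).$$

In particular, $\sup_k\mathcal E_k<\infty$ and $\varrho(\alpha)\le1-r_*$.

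**(b)** If $\alpha L>4\nu$, then $\varrho(\alpha)>1$. For every $\alpha>0$, we have $1-\varrho(\alpha)\le\min\{2b,16p^2/a\}$.

**(c)** Consequently,

$$\sup_{\alpha>0}\big(1-\varrho(\alpha)\big)\asymp\Big(\frac\kappa\nu+\frac{\sqrt\kappa}{p}\Big)^{-1}.$$

So the stability threshold is $\alpha\asymp\nu/L$. Part (c) compares with the earlier rates as follows.

- Since $\kappa/\nu+\sqrt\kappa/p\le2\kappa/\Delta$, the extra factor $1/\nu$ in the noiseless rate of [2] can be deleted for all smooth strongly convex objectives. This answers the question of [2] in that case.
- For $\nu=1$ and $\kappa=1/p$, the bounds of [2] and [5] are both of order $p^{-2}$. The true order is $p^{-3/2}$.
- In the worst case over networks with a given $\Delta$, method (1) is faster than DIGing and AugDGM [6] by a factor of order $1/\Delta$.

### Ideas used

The proofs use the primal-dual view of gradient tracking [3, 5] and dissipation inequalities in the style of [9]. In Theorem 1 we subtract a linear noise response, a form of perturbed-iterate analysis [11]. We subtract it only on modes with $1-\lambda>\alpha L$, which produces the function $\ell$. Theorem 3 uses a Zames–Falb multiplier [10] with delay two.

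## 3. The dynamics of one eigenmode

Define

$$e_k=x_k-\mathbf 1x^*,\qquad g_k=\alpha\big(\nabla F(x_k)-\nabla F(\mathbf 1x^*)\big),\qquad \xi_k=\alpha\big(G_k-\nabla F(x_k)\big).$$

Strong convexity and cocoercivity give

$$b\|e_k\|^2\le\langle g_k,e_k\rangle,\qquad \|g_k\|^2\le a\langle g_k,e_k\rangle. \tag{7}$$

Put $u_k=g_k+\xi_k$ and $v_k=\alpha y_k-u_k$. Then (1) becomes

$$e_{k+1}=W(e_k-v_k-u_k),\qquad v_{k+1}=Wv_k-(I-W)u_k,\qquad v_0=\alpha\nabla F(\mathbf 1x^*). \tag{8}$$

Thus $e_k$, $v_k$ and $g_k$ are $\mathcal F_k$-measurable, and $\mathbf 1^\top v_k=0$. All second moments are finite, by induction on $k$.

Expand every matrix in an orthonormal eigenbasis of $W$. We call the component along one eigenvector a *mode*; it is a vector in $\mathbb R^d$. By independence of the rows, each mode of $\xi_k$ has conditional second moment at most $\alpha^2\sigma^2$.

On a mode with eigenvalue $\lambda$, let $\delta=1-\lambda$. Set $m=\lambda v/\delta$ if $\lambda\ne1$, and $m=e$ if $\lambda=1$. Writing $+$ for the next time step, (8) gives

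$$e_+=\lambda e-\delta m-\lambda u,\qquad m_+=\lambda(m-u). \tag{9}$$

Subtracting,

$$(m-e)_+=(m-e)+\delta e. \tag{10}$$

The initial state satisfies $\|e_0\|^2\le nR^2$ and $\|m_0\|^2\le nR^2$. The transfer function of (9) from $u$ to $e$ is $-H_\lambda$, where

$$H_\lambda(z)=\frac{\lambda(z-1)}{(z-\lambda)^2}.$$

A minimum is at most the geometric mean, so

$$r_*\le\sqrt{bp^2/(320a)}\le p/17. \tag{11}$$

The next two lemmas construct nonnegative quadratic forms $V(e,m)$ such that, for every input $u$ and every $0\le r\le r_*$,

$$V_+\le(1-r)V+r|e|^2-2\langle u,e\rangle+\frac{|u|^2}{2a}. \tag{12}$$

**Lemma 1.** Let $a\le1/32$ and let $\lambda\ge0$ be an eigenvalue. Put

$$V=|e|^2+|m-e|^2+\theta|m|^2,\qquad \theta=\min\{8,\delta/(4a)\}.$$

Then $|e|^2\le V\le3|e|^2+10|m|^2$, and (12) holds.

*Proof.* The bounds on $V$ are immediate. If $\lambda=1$, then $V=|e|^2$ and $V_+=|e-u|^2$, which gives (12).

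Otherwise $p\le\delta\le1$. Put $s=\delta m+\lambda u$, so that $e_+=e-\delta e-s$. By (10), the increment of $|e|^2+|m-e|^2$ equals

$$-2\langle u,e\rangle-(4\delta-2\delta^2)|e|^2+2\delta\langle e,s+u\rangle+|s|^2 .$$

This is at most

$$-2\langle u,e\rangle-\delta|e|^2+\delta|s+u|^2+|s|^2\ \le\ -2\langle u,e\rangle-\delta|e|^2+4\delta^2|m|^2+3|u|^2 .$$

In the last step we used $s+u=\delta m+(2-\delta)u$ and

$$\delta(2-\delta)^2+(1-\delta)^2=1+\delta(1-\delta)(2-\delta)\le\tfrac32.$$

Convexity gives $|m_+|^2\le(1-\delta)|m|^2+|u|^2/\delta$. Since $8\le\theta/\delta\le1/(4a)$, we obtain

$$V_+-V\le-2\langle u,e\rangle-\delta|e|^2-\tfrac12\theta\delta|m|^2+\frac{|u|^2}{2a}.$$

By (11) and the definition of $r_*$, we have $3r\le\delta$ and $10r\le\min\{4\delta,\delta^2/(8a)\}=\theta\delta/2$. Hence $rV\le\delta|e|^2+\frac12\theta\delta|m|^2$, and (12) follows. ∎

**Lemma 2.** Let $a\le\nu^2/32$ and let $\lambda<0$ be an eigenvalue. Put $U=|e|^2+10\nu^{-2}|m|^2$. Then

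$$U_+\le(1-\nu/2)U+15\nu^{-3}|u|^2, \tag{13}$$

and (12) holds for $V=\nu U/2$.

*Proof.* Since $|\lambda|\le1-\nu$ and $\delta\le2$, convexity gives

$$|e_+|^2\le(1-\nu)|e|^2+\frac5\nu\big(|m|^2+|u|^2\big),\qquad |m_+|^2\le(1-\nu)|m|^2+\frac{|u|^2}\nu .$$

These imply (13). Multiply (13) by $\nu/2$ and add $2\langle u,e\rangle\le\nu^2U/8+8\nu^{-2}|u|^2$. This gives

$$V_++2\langle u,e\rangle\le(1-\nu/4)V+16\nu^{-2}|u|^2 .$$

Now use $r\le b/4\le\nu/4$ and $16\nu^{-2}\le1/(2a)$. ∎

The last lemma is a standard variance computation. Closed forms of this kind also appear in [4].

**Lemma 3.** Let $0\le t\le\nu^2/32$ and $(\lambda,t)\ne(1,0)$. In (9), take $u=te+\xi$. The impulse response from $\xi$ to $e$ has squared $\ell^2$ norm

$$\Gamma_t(\lambda)=\frac{2\lambda^2}{(1-\lambda^2+t\lambda)\big((1+\lambda)^2-2t\lambda\big)}.$$

*Proof.* For $\lambda=1$ this is the geometric series $\sum_{k\ge0}(1-t)^{2k}$. Otherwise the transfer function is $-\lambda(z-1)/P_t(z)$, where

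$$P_t(z)=(z-\lambda)^2+t\lambda(z-1)=z^2-\phi_1z-\phi_2. \tag{14}$$

The three numbers

$$1-\phi_1-\phi_2=(1-\lambda)^2,\qquad 1+\phi_2=1-\lambda^2+t\lambda,\qquad 1+\phi_1-\phi_2=(1+\lambda)^2-2t\lambda$$

are positive. Hence both roots of $P_t$ lie in the open unit disk.

Consider the stationary AR(2) process with coefficients $\phi_1,\phi_2$ and unit innovations. The Yule–Walker equations give its autocovariances

$$\gamma_0=\frac{1-\phi_2}{(1+\phi_2)((1-\phi_2)^2-\phi_1^2)},\qquad \gamma_1=\frac{\phi_1\gamma_0}{1-\phi_2}.$$

The required squared norm is $2\lambda^2(\gamma_0-\gamma_1)=2\lambda^2/\big((1+\phi_2)(1+\phi_1-\phi_2)\big)$. ∎

## 4. Proof of Theorem 1

**Splitting the noise.** Call a mode *slow* if $\delta\le a$, and *fast* otherwise. Slow modes have $\lambda>0$.

On each fast mode, let $(\zeta_k,\zeta_k')$ solve (9) with input $\xi_k$ and zero initial state. On slow modes set $\zeta_k=\zeta'_k=0$. Put

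$$(\tilde e_k,\tilde m_k)=(e_k-\zeta_k,\ m_k-\zeta'_k).$$

This state is $\mathcal F_k$-measurable. It obeys (9) with input $g_k$ on fast modes and input $g_k+\xi_k$ on slow modes.

On a fast mode, $a\Gamma_0(\lambda)\le\ell(\lambda)/2$. Lemma 3 and the orthogonality of martingale differences give

$$a\,\mathbb E\|\zeta_k\|^2\le\tfrac12\alpha^2\sigma^2\sum_{\rm fast}\ell(\lambda_j). \tag{15}$$

On a slow mode, the noise adds the conditionally centered vector $(-\lambda\xi_k,-\lambda\xi_k)$ to the next state. Here $\theta\le1/4$ and $\ell(\lambda)\ge\lambda^2/2$. The noise therefore raises the conditional mean of $V_+$ by at most

$$\lambda^2(1+\theta)\alpha^2\sigma^2\le\tfrac52\ell(\lambda)\alpha^2\sigma^2. \tag{16}$$

**The main inequality.** Let $\mathcal V_k$ be the sum of $V(\tilde e_k,\tilde m_k)$ over all modes. Then $\mathcal V_0\le13nR^2/\nu$. Apply (12) with input $g_k$ to every mode and add (16):

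$$\mathbb E\mathcal V_{k+1}\le(1-r)\mathbb E\mathcal V_k+\mathbb E\Big[r\|\tilde e_k\|^2-2\langle g_k,\tilde e_k\rangle+\frac{\|g_k\|^2}{2a}\Big]+\tfrac52\alpha^2\sigma^2\sum_{\rm slow}\ell(\lambda_j).$$

By (7), the bound $r\le b/4$ and Young's inequality,

$$r\|\tilde e_k\|^2\le\tfrac12\langle g_k,e_k\rangle+\tfrac a2\|\zeta_k\|^2,\qquad 2\langle g_k,\zeta_k\rangle\le\frac{\|g_k\|^2}{2a}+2a\|\zeta_k\|^2 .$$

Using (7) once more, the bracket is at most $-\frac12\langle g_k,e_k\rangle+\frac52a\|\zeta_k\|^2$. With (15), this yields

$$\mathbb E\mathcal V_{k+1}+\tfrac b2\,\mathbb E\|e_k\|^2\le(1-r)\mathbb E\mathcal V_k+N,\qquad N=\tfrac52n\alpha^2\sigma^2\Lambda. \tag{17}$$

Multiply by $(1-r)^{-k}$ and sum over $0\le k\le T$. The $\mathcal V$ terms telescope, and (4) follows.

**The last iterate.** Take $r=r_*$. By (17),

$$\mathbb E\mathcal V_k\le B_k:=(1-r)^k\mathcal V_0+N/r.$$

Let $\mathcal U_k$ be the sum of $U(\tilde e_k,\tilde m_k)$ over the modes with $\lambda<0$. Then $\mathcal U_0\le11nR^2/\nu^2$ and $\|\tilde e_k\|^2\le\mathcal V_k+\mathcal U_k$. By (15), $\mathbb E\|\zeta_k\|^2\le N/(5a)\le B_k/5$. Hence

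$$\mathbb E\|e_k\|^2\le3B_k+2\,\mathbb E\mathcal U_k. \tag{18}$$

Now apply (13), using $\|g_k\|\le a\|e_k\|$, the bound $15a^2\nu^{-3}\le\nu/64$, and (18). We get

$$\mathbb E\mathcal U_{k+1}\le(1-\nu/4)\,\mathbb E\mathcal U_k+\tfrac{\nu}{16}B_k .$$

Since $r\le\nu/8$ and $B_{k+1}\ge(1-r)B_k$, induction gives $\mathbb E\mathcal U_k\le(1-r)^k\mathcal U_0+B_k$. Substituting into (18) gives

$$\mathbb E\|e_k\|^2\le5B_k+2(1-r)^k\mathcal U_0,$$

which implies (5). ∎

## 5. Proof of Theorem 2

The construction has a coordinate $Y$ of curvature about $L$, which receives all the noise, and a coordinate $X$ of curvature as small as $\mu$. A convex coupling turns the fluctuations of $Y$ into a force on $X$ that always points in the same direction.

**Scales.** Define

$$s_i^2=\alpha^2\sigma^2[\Gamma_{a/2}(W)]_{ii}>0,\qquad \bar s^2=\frac1n\sum_is_i^2,\qquad M^2=\max\{\kappa,\chi\}\,\bar s^2.$$

Because $a\le\nu^2/32$, every eigenvalue satisfies

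$$\frac14\le\frac{1-\lambda^2+a\lambda/2}{(1+\lambda)(a+1-\lambda)}\le1,\qquad \frac12\le\frac{(1+\lambda)^2-a\lambda}{(1+\lambda)^2}\le2 .$$

(The first of these four inequalities is equivalent to $(1-\lambda)(3+3\lambda-a)\ge0$.) Therefore $\ell/8\le a\Gamma_{a/2}\le2\ell$ on the spectrum. It follows that

$$\kappa\bar s^2\ge\frac{\alpha\sigma^2\Lambda}{8\mu},\qquad s_i^2\le16\chi\bar s^2\le16M^2. \tag{19}$$

**The instance.** Let $h(s)=s^2/2$ for $0\le s\le1$ and $h(s)=s-\frac12$ for $s\ge1$. Write $t_-=\max\{-t,0\}$ and set

$$\psi(t,z)=h\big(\sqrt{t^2+z^2}\big)-t+\tfrac12t_-^2 .$$

The gradient of the first term is the projection onto the unit disk. Thus $\psi$ is convex and $2$-smooth, $\nabla\psi(1,0)=0$, and $|\partial_z\psi|\le|z|$. Moreover,

$$\varphi(t,z):=-\partial_t\psi(t,z)=1+t_--\frac{t}{\max\{1,\sqrt{t^2+z^2}\}}\ge0 .$$

Give every agent the function

$$f(X,Y)=\frac\mu2X^2+\frac L4Y^2+\frac{LM^2}{32}\,\psi\Big(1+\frac XM,\frac YM\Big).$$

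Since $L\ge2\mu$, it is $\mu$-strongly convex and $L$-smooth. Its minimizer is $0$.

Add independent $N(0,\sigma^2)$ noise to the $Y$ component of each gradient, and start at $0$. The initial state of (9) is then zero. Write $(X_{i,k},Y_{i,k})$ for the iterate of agent $i$. Below, $o(1)$ refers to $T\to\infty$ with the instance fixed.

**Step 1: $Y_{i,k}$ fluctuates on the scale $s_i$.** The $Y$ coordinate obeys (9) with input $\frac a2Y_k+Z_k+\xi_k$, where $|Z_{i,k}|\le\frac a{32}|Y_{i,k}|$. By linearity, $Y=Y^0+Y^1$, where the two parts start at zero and have inputs $\frac a2Y^0+\xi$ and $\frac a2Y^1+Z$ respectively. By Lemma 3, $Y^0_{i,k}$ is a centered Gaussian whose variance increases to $s_i^2$.

Write $\|Z\|_T^2=\sum_{k=0}^T\|Z_k\|^2$. Apply (12) with $r=0$ to $Y^1$, and sum over all modes and over $k\le T$. On every sample path,

$$0\le-\tfrac78a\|Y^1\|_T^2+\tfrac32\|Z\|_T\|Y^1\|_T+\frac{\|Z\|_T^2}{2a}.$$

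Solving this quadratic inequality gives

$$a\|Y^1\|_T\le2\|Z\|_T\le\tfrac a{16}\big(\|Y^0\|_T+\|Y^1\|_T\big).$$

Hence $\|Y^1\|_T\le\|Y^0\|_T/15$.

By the triangle inequality and Markov's inequality,

$$s_i^2\,\mathbb P\big(|Y_{i,k}|\ge s_i/4\big)\ge s_i^2\,\mathbb P\big(|Y^0_{i,k}|\ge s_i/2\big)-16\,\mathbb E|Y^1_{i,k}|^2 .$$

Let $\pi_i=\operatorname{Av}_T\mathbb P(|Y_{i,k}|\ge s_i/4)$. A standard Gaussian exceeds $1/2$ in absolute value with probability greater than $0.61$. So for all large $T$,

$$\frac1n\sum_is_i^2\pi_i\ge\Big(0.6-\frac{16}{225}\Big)\bar s^2\ge\frac{\bar s^2}2. \tag{20}$$

**Step 2: a pointwise bound on the force.** For $0<\omega\le1$ and all $t,z$,

$$\varphi(t,z)\ge\frac{\omega^2}{130}\Big(\mathbf 1_{\{|z|\ge\omega\}}-\frac t8\Big). \tag{21}$$

There are three cases.

- If $t\ge8$, the right side is nonpositive.
- If $t<0$, then $\varphi\ge1+|t|$.
- If $0\le t\le8$, convexity of $\psi$ gives $\varphi(t,z)\ge\varphi(8,z)=1-8/\sqrt{64+z^2}$. This is nonnegative, and it is at least $\omega^2/130$ when $|z|\ge\omega$.

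**Step 3: balance of forces.** By (5), $e_k$ is bounded in $L^2$. Hence so is $u_k$, and by (9) so is $m_k$.

Put $\beta_i=\operatorname{Av}_T\mathbb EX_{i,k}$ and $\beta=\frac1n\sum_i\beta_i$. Summing (10) over time shows that $(I-W)\operatorname{Av}_T\mathbb Ee_k\to0$. Thus $\beta_i=\beta+o(1)$ for every $i$.

The network average of the $X$ coordinate satisfies

$$\bar X_{k+1}=\bar X_k-\alpha\mu\bar X_k+\frac{\alpha LM}{32n}\sum_i\varphi\Big(1+\frac{X_{i,k}}M,\frac{Y_{i,k}}M\Big).$$

Take expectations and average over time. Apply (21) to agent $i$ with $\omega=s_i/(4M)$, which is at most $1$ by (19). This gives

$$\beta\ge\frac{\kappa}{32\cdot130\cdot16\,M}\cdot\frac1n\sum_is_i^2\Big(\pi_i-\frac{1+\beta/M}{8}\Big)-o(1).$$

For each large $T$, either $\beta>M$, or (20) gives $\beta\ge c_1\kappa\bar s^2/M-o(1)$ with $c_1=1/266240$. Since $M\ge\kappa\bar s^2/M$, in both cases we conclude that

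$$\liminf_{T\to\infty}\beta^2\ge\frac{c_1^2\kappa^2\bar s^4}{M^2}=c_1^2\min\Big\{1,\frac\kappa\chi\Big\}\kappa\bar s^2 .$$

The first inequality in (19) completes the proof. ∎

## 6. Proof of Theorem 3

### Part (a)

Take $c_0\le1/32$, and put $\tau=1/\nu$ and $\rho=\sqrt{1-r}$. Then $\tau r\le\tau a\le c_0$. Together with (11), this gives $1-\rho\le r\le\Delta/17$. Therefore

$$|z-\lambda|\ge\tfrac12(1-|\lambda|)\qquad\text{for }|z|=\rho\text{ and every eigenvalue }\lambda\ne1. \tag{22}$$

**Lemma 4.** For each eigenvalue $\lambda$, the function

$$K_\lambda(z)=\big(\mathbf 1_{\{\lambda<0\}}+\tau(1-z^{-2})\big)H_\lambda(z)$$

is strictly proper and has all its poles in $|z|<\rho$. It satisfies $\operatorname{Re}K_\lambda(z)\ge-C\tau$ on $|z|=\rho$.

*Proof.* We have $K_1(z)=\tau(z+1)/z^2$, for which the claims are clear. For $\lambda\neq1$, the only possible poles are $0$ and $\lambda$.

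If $0\le\lambda<1$, then (22) gives $|z-1|\le3|z-\lambda|$. Hence $|K_\lambda(z)|\le18\tau/\rho^2$.

Now let $\lambda<0$. Put $\gamma=1+\lambda\ge\nu$, $s=-1-z$ and $\omega=\lambda-z=\gamma+s$. By (22),

$$\gamma\le2|\omega|,\qquad |s|\le3|\omega|,\qquad 1\le\tau\gamma\le2\tau|\omega|.$$

The numbers $\lambda$, $z$ and $1/z$ are bounded, and each equals $-1+O(|\omega|)$. Therefore

$$\omega^2K_\lambda(z)=\lambda(z-1)-\tau s\lambda(1-1/z)^2=2+4\tau s+O\big(|\omega|+\tau|\omega|^2\big).$$

The error term is $O(\tau|\omega|^2)$. Substituting $s=\omega-\gamma$ gives

$$K_\lambda(z)=\frac{4\tau}\omega-\frac{4\tau\gamma-2}{\omega^2}+O(\tau).$$

From $|1+s|^2=1-r$ we get $\operatorname{Re}\omega=\gamma-(r+|s|^2)/2$. Since $4\tau\gamma-2>0$ and $\tau r\le1$,

$$\operatorname{Re}K_\lambda(z)\ge\frac{4\tau\operatorname{Re}\omega-(4\tau\gamma-2)}{|\omega|^2}-C\tau=\frac{2-2\tau r-2\tau|s|^2}{|\omega|^2}-C\tau\ge-(18+C)\tau.\qquad∎$$

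For random sequences $A$ and $B$, write

$$[A,B]=\sum_{k=0}^T\rho^{-2k}\,\mathbb E\langle A_k,B_k\rangle.$$

Set $Q=[g,e]$ and $J=n\alpha^2\sigma^2\Sigma_T$. By (7) and the assumptions on the noise,

$$b[e,e]\le Q,\qquad [g,g]\le aQ,\qquad [u,u]\le aQ+J. \tag{23}$$

Let $\Pi_+$ and $\Pi_-$ project onto the modes with $\lambda\ge0$ and $\lambda<0$ respectively. Let $(De)_k=e_k-e_{k-2}$, with $e_{-1}=e_{-2}=0$. Put $\hat e=\Pi_-e+\tau De$. Then

$$Q+\tau[g,De]=[g,\Pi_+e]+[g,\hat e]. \tag{24}$$

We bound the three brackets in turn.

**The term $[g,De]$.** Let

$$\Phi_k=\alpha\big(F(x_k)-F(\mathbf 1x^*)-\langle\nabla F(\mathbf 1x^*),e_k\rangle\big),\qquad \Phi_{-1}=\Phi_{-2}=0.$$

Convexity gives $0\le\Phi_k\le\langle g_k,e_k\rangle$ and $\langle g_k,e_k-e_{k-2}\rangle\ge\Phi_k-\Phi_{k-2}$. Summing with weights,

$$[g,De]\ge-(\rho^{-4}-1)Q\ge-3rQ. \tag{25}$$

**The term $[g,\Pi_+e]$.** Apply Lemma 1 to the true state with input $g_k$. As in (16), the noise adds at most $\lambda^2(1+\theta)\alpha^2\sigma^2\le9\alpha^2\sigma^2$ per mode. Summing with weights and using (23),

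$$2[g,\Pi_+e]\le13nR^2+r[e,e]+\frac{[g,g]}{2a}+9J\le13nR^2+\tfrac34Q+9J. \tag{26}$$

**The term $[g,\hat e]$.** By linearity, $\hat e=\hat e^{\,0}-Ku$. Here $\hat e^{\,0}$ is the response to the initial state with zero input, and $K$ acts on each mode by $K_\lambda$.

With zero input, (8) gives $e_k=\lambda^k(e_0-kv_0)$ on each mode. If $\lambda\ne1$, then $|\lambda|/\rho\le1-\Delta/2$. If $\lambda=1$, the sequence is constant, so its image under $D$ vanishes for $k\ge2$. Hence

$$[\hat e^{\,0},\hat e^{\,0}]\le C\tau^2\Delta^{-3}nR^2.$$

Young's inequality and (23) then give $[g,\hat e^{\,0}]\le\tau aQ+C\tau\Delta^{-3}nR^2$.

Since $K$ is strictly causal, $(Ku)_k$ is $\mathcal F_k$-measurable. Thus $[g,Ku]=[u,Ku]$. On each sample path, apply Parseval's identity to the finite sequence $(\rho^{-k}u_k)_{k\le T}$ and the stable causal filters $K_\lambda(\rho z)$. Lemma 4 gives $[u,Ku]\ge-C\tau[u,u]$. Therefore

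$$[g,\hat e]\le C\tau\big(aQ+J+\Delta^{-3}nR^2\big). \tag{27}$$

**Conclusion.** Inserting (25)–(27) into (24) gives

$$\big(\tfrac58-3\tau r-C\tau a\big)Q\le C\tau\big(J+\Delta^{-3}nR^2\big).$$

For a sufficiently small absolute $c_0$, the coefficient on the left is at least $1/2$. Since $Q\ge bn\Sigma_T\operatorname{Av}_{T,r}\mathcal E_k$ and $\tau\le1/\Delta$, the stated bound follows.

For the last two assertions of (a), take $r=r_*$ and use

$$\mathcal E_T\le(1-r)^T\Sigma_T\operatorname{Av}_{T,r}\mathcal E_k,\qquad (1-r)^T\Sigma_T\le1/r.$$

### Part (b)

Take $d=1$, no noise, and $f_i(x)=\frac h2x^2+c_ix$ with $h\in\{\mu,L\}$ and $\sum_ic_i=0$.

The mean mode is multiplied by $1-\alpha h$ at each step. By (8), a mode with $\lambda\notin\{0,1\}$ obeys the second-order recurrence with characteristic polynomial $P_{\alpha h}$ from (14). Its first two values can be chosen freely through $x_0$ and $(c_i)$. Hence $\varrho(\alpha)\ge|z|^2$ for every root $z$ of this polynomial.

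**Instability.** Let $a>4\nu$ and $h=L$. If $\nu\ge1/2$, then $|1-a|>1$. If $\nu<1/2$, the product of the roots for $\lambda_n=-(1-\nu)$ is

$$(1-\nu)^2+a(1-\nu)>(1-\nu)(1+3\nu)>1.$$

In both cases $\varrho(\alpha)>1$.

**Rate.** The mean mode with $h=\mu$ gives $\varrho(\alpha)\ge(1-b)^2\ge1-2b$.

If $p\le1/2$, take $h=L$ and $\lambda=\lambda_2=1-p$. The function

$$P_a(1-s)=(p-s)^2-a(1-p)s$$

is positive at $s=0$ and nonpositive at $s_0=\min\{p,2p^2/a\}$. So $P_a$ has a root in $[1-s_0,1)$, and $\varrho(\alpha)\ge1-4p^2/a$.

If $p>1/2$ and $a\le4$, then $1-\varrho(\alpha)\le1\le16p^2/a$. If $a>4$, then $\varrho(\alpha)>1$ by the instability just proved.

### Part (c)

By (b), $1-\varrho(\alpha)$ can be positive only if $b\le4\nu/\kappa$. In that case it is at most

$$\min\{2b,16p^2/a\}\le\min\big\{8\nu/\kappa,\ \sqrt{32}\,p/\sqrt\kappa\big\}.$$

Conversely, apply (a) with $\alpha=\min\{c_0\nu/L,\ p/\sqrt{20\mu L}\}$. This gives

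$$1-\varrho(\alpha)\ge r_*=\tfrac14\min\big\{c_0\nu/\kappa,\ p/\sqrt{20\kappa}\big\}.\qquad∎$$

## 7. Scope

The results concern recursion (1) with a fixed symmetric $W$. They are not lower bounds for other algorithms, and accelerated methods can be faster [12, 13]. The constants are not optimized, and the hard instance in Theorem 2 depends on $\alpha$ and $W$.

Three cases are not determined sharply here.

1. For $\alpha\gg p/\sqrt{\mu L}$, we prove (6) only for time averages. The last-iterate bound (5) is larger by a factor of order $\alpha^2\mu L/p^2$. By Theorem 3, such step sizes do not improve the worst-case rate.
2. On irregular networks with $\chi\gg\kappa$, Theorems 1 and 2 differ by the factor $\chi/\kappa$.
3. For $\nu^2\ll\alpha L\ll\nu$, we determine stability and the rate, but give only an upper bound on the steady-state error. This range is empty when $W\succeq0$.

## References

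1. S. Pu and A. Nedić. A distributed stochastic gradient tracking method. arXiv:1803.07741. Extended version: arXiv:1805.11454.
2. A. Koloskova, T. Lin and S. U. Stich. An improved analysis of gradient tracking for decentralized machine learning. NeurIPS 2021. arXiv:2202.03836.
3. S. A. Alghunaim and K. Yuan. An enhanced gradient-tracking bound for distributed online stochastic convex optimization. arXiv:2301.02855.
4. S. A. Alghunaim, H. Cai and A. H. Sayed. On the spectral dependence of decentralized stochastic gradient tracking. arXiv:2611.07958.
5. S. A. Alghunaim, E. K. Ryu, K. Yuan and A. H. Sayed. Decentralized proximal gradient algorithms with linear convergence rates. arXiv:1909.06479.
6. Q. Tian, L. Chai and J. Xu. Exact worst-case convergence rates of distributed gradient tracking methods. arXiv:2607.23601.
7. T. Vogels, H. Hendrikx and M. Jaggi. Beyond spectral gap: the role of the topology in decentralized learning. arXiv:2206.03093. Extended version: arXiv:2301.02151.
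8. Y. Takezawa, A. Koloskova and S. U. Stich. Improved convergence analysis of topology dependence in decentralized SGD. arXiv:2606.09154.
9. L. Lessard, B. Recht and A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. SIAM J. Optim. 26 (2016).
10. G. Zames and P. L. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. SIAM J. Control 6 (1968).
11. H. Mania, X. Pan, D. Papailiopoulos, B. Recht, K. Ramchandran and M. I. Jordan. Perturbed iterate analysis for asynchronous stochastic optimization. SIAM J. Optim. 27 (2017).
12. Z. Song, L. Shi, S. Pu and M. Yan. Optimal gradient tracking for decentralized optimization. arXiv:2110.05282.
13. N. Kluger, A. Attia and T. Koren. Near-optimal decentralized stochastic convex optimization over networks. arXiv:2606.04757.
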